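\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Genus bounds for simplified fibrations and trisections]{Genus bounds for simplified broken Lefschetz fibrations and trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen both directions of the Baykur--Saeki correspondence between simplified broken Lefschetz fibrations and simplified trisections. A simplified trisection of genus $g'$ gives a simplified broken Lefschetz fibration of genus $g'+1$, in place of $g'+3$, and this is best possible for every $g'\neq 2$. In the other direction, each suitably placed triple of vanishing cycles lowers the genus of the trisection by three. The same method gives the knot surgered elliptic surface $E(n)_K$ a simplified trisection of the least possible genus, $12n-2$, whenever $K$ has bridge number at most $3n$. Hence, for every $g'\geq 10$, infinitely many homeomorphic but pairwise non-diffeomorphic $4$--manifolds admit $(g',0)$--trisections. This answers a question of Meier.
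\end{abstract}

\maketitle

\section{Introduction}

A map from a $4$--manifold to a surface presents the manifold as a family of surfaces, and their genus is a first measure of how economical the presentation is. Every closed oriented smooth $4$--manifold carries two kinds of such maps: broken Lefschetz fibrations over the sphere, and trisections over the disk. Baykur and Saeki \cite{BS1,BS2} showed that both exist in a simplified form, and that either simplified form can be converted into the other with explicit control of the genus.

In this article we improve both conversions. Baykur and Saeki work with homotopy moves that can be carried out whatever the vanishing cycles are. We add moves that depend on the fibers. Sinking three Lefschetz singularities into a fold circle lowers the genus of the resulting trisection by three. Going back, a section over the center of a trisection lets us carry its innermost circle across another fold, and we obtain a fibration whose genus is smaller by two than theirs.

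The improved bounds are attained in many cases. We show that the bound for fibrations cannot be lowered as a function of the trisection genus, except possibly in genus two. We also find simplified trisections of minimal genus on elliptic surfaces, on many other Lefschetz fibrations, and on infinite families of exotic $4$--manifolds. The results are stated in Section~\ref{sec:simplified}, and the correspondence is proved in Section~\ref{sec:bridge}.

\section{Maps to surfaces and their singularities}

Throughout, $X$ is a closed, connected, oriented, smooth $4$--manifold, and $\Sigma_g$ is the closed oriented surface of genus $g$.

\subsection*{Folds, cusps and Lefschetz singularities}
Our maps from $X$ to oriented surfaces have singularities with the local models
\[
(t,\,x^2+y^2\pm z^2),\qquad (t,\,x^3+tx+y^2-z^2),\qquad z_1z_2 .
\]
The first is a \emph{fold}, which is \emph{definite} for the plus sign and \emph{indefinite} for the minus sign. The second is an indefinite \emph{cusp}. The third, in complex coordinates compatible with the orientations, is a \emph{Lefschetz singularity}. Folds are indefinite unless we say otherwise.

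The image of a fold has a \emph{higher} and a \emph{lower} side, and we direct it from the former to the latter. Crossing it in this direction surgers the fiber along a loop, its \emph{vanishing cycle}. Crossing it backwards attaches a tube along two disks, its \emph{feet}, and so preserves connectedness of a fiber. A cusp points to the lower side, and the vanishing cycles of the two folds that meet there intersect transversely in one point.

By a \emph{circle} we mean the embedded image of a component of the fold and cusp locus. In a given disk, a circle is directed either \emph{inward} or \emph{outward}. A \emph{triangle} is an outward circle with exactly three cusps.

Let $\gamma$ be an arc starting at a Lefschetz critical value. A \emph{thimble} over $\gamma$ is an embedded disk that is standard near the critical point, contains no other singular point, and meets the remaining fibers over $\gamma$ in a smooth family of loops. We allow $\gamma$ to cross folds, in which case a thimble need not exist. The boundary of the thimble is the vanishing cycle along $\gamma$.

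\subsection*{Trisections}
A \emph{$(g',k')$--trisection}, in the sense of Gay and Kirby \cite{GK}, splits $X$ into three copies of $\natural^{k'}S^1\times D^3$. These meet pairwise in $3$--dimensional handlebodies, and all three meet in a surface of genus $g'$. One has
\begin{equation}\label{eq:tri}
\chi(X)=2+g'-3k',\qquad k'\geq \operatorname{rank}\pi_1(X),\qquad g'\geq b_2(X).
\end{equation}
Following Lambert-Cole and Meier \cite{LM}, we call a trisection \emph{efficient} if $k'=0$. Then $g'=b_2(X)$, so the genus is minimal, and $X$ has a handle decomposition with no $1$-- or $3$--handles.

\section{Simplified maps and their genera}\label{sec:simplified}

\subsection*{Simplified broken Lefschetz fibrations}
Broken Lefschetz fibrations originate in the work of Auroux, Donaldson and Katzarkov \cite{ADK}, and the simplified ones are due to Baykur \cite{B1}. A \emph{simplified broken Lefschetz fibration} $f\colon X\to S^2$ has connected fibers and is injective on its singular set. This set consists of $\ell\in\{0,1\}$ fold circles without cusps and $k$ Lefschetz points, whose images all lie on the higher side when $\ell=1$. The \emph{genus} $g$ of $f$ is the largest genus of a regular fiber, and
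\begin{equation}\label{eq:blf}
\chi(X)=4-4g+k+2\ell .
\end{equation}

Join a regular value with fiber $\Sigma_g$ to the Lefschetz values, and to the fold circle if there is one, by arcs that are otherwise disjoint. We get Lefschetz vanishing cycles $c_1,\dots,c_k$ and, if $\ell=1$, a non-separating fold vanishing cycle $c$. For the usual ordering of the arcs, the monodromy $\phi=t_{c_k}\cdots t_{c_1}$ is trivial if $\ell=0$. If $\ell=1$, it preserves $c$ and induces the trivial mapping class on the surface $\Sigma_{g-1}$ obtained by surgery along $c$ \cite{B1}.

Now choose a disk $B\subset\Sigma_g$ and $2(g-\ell)$ disjoint arcs properly embedded in $\Sigma_g\setminus\Int B$. If $\ell=1$, the disk and the arcs should avoid $c$. We require the arcs to cut $\Sigma_{g-\ell}\setminus\Int B$ into a disk. List $c$, if $\ell=1$, followed by the arcs, as
\[ w_1,\dots,w_{2g-\ell}. \]
A loop is \emph{dual to $w_j$} if it is isotopic in $\Sigma_g$ to a loop that avoids $B,w_1,\dots,w_{j-1}$ and meets $w_j$ transversely in one point. The \emph{depth} $r(f)$ is the largest $r\leq 2g-\ell$ for which, with some such choices, there are $3r$ distinct indices $i$ that split into $r$ triples so that the cycles $c_i$ in the $j$--th triple are dual to $w_j$. The cycles themselves need not be distinct.

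\subsection*{Simplified trisections}
A \emph{simplified $(g',k')$--trisection} \cite{BS1,BS2} is a map $X\to D^2$ that is injective on its singular set and has the following singular image. The boundary $\partial D^2$ is a definite fold circle. Inside it lie $g'$ nested outward circles, of which the outer $k'$ have no cusps and the others are triangles. Cut $D^2$ into three sectors, each containing one cusp of every triangle. Their preimages form a $(g',k')$--trisection.

\subsection*{The correspondence}
Here is our main result.

\begin{thm}[Correspondence]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f\colon X\to S^2$ be a genus--$g$ simplified broken Lefschetz fibration with $k$ Lefschetz points and $\ell$ fold circles. For every $0\leq r\leq r(f)$, the manifold $X$ admits a simplified $(g',k')$--trisection with
\[ g'=2g+k-\ell+2-3r \quad\text{and}\quad k'=2g-\ell-r . \]
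\item[(b)] If $X$ admits a simplified $(g',k')$--trisection, then it admits a genus--$g$ simplified broken Lefschetz fibration with $k$ Lefschetz points, where
\[ g=g'+1\quad\text{and}\quad k=5g'-3k' . \]
\end{enumerate}
\end{thm}

The correspondence theorem of \cite{BS1} consists of the case $r=0$ of (a), and of (b) with $g=g'+3$ and $k=5g'-3k'+8$. In \cite{BS2}, the highest fiber genus is $g'+2$, for a fibration that is allowed several fold circles.

\begin{thm}[Optimality]\label{thm:sharp}
For every $g'\neq 2$ there is a $4$--manifold that admits a simplified trisection of genus $g'$ but no simplified broken Lefschetz fibration of genus at most $g'$.
\end{thm}

We deduce part (a) of Theorem~\ref{thm:main} from a more general statement, Proposition~\ref{prop:terrace}. That statement also applies to the manifolds $E(n)_K$, which Fintushel and Stern \cite{FS} obtain from the elliptic surface $E(n)$ by knot surgery along a fiber.

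\begin{thm}[Knot surgery]\label{thm:knot}
Let $n\geq 1$, let $K\subset S^3$ be a knot with bridge number $b$, and put $d=\max\{0,\,b-3n\}$. Then $E(n)_K$ admits a simplified $(12n-2+3d,\,d)$--trisection. In particular, if $b\leq 3n$, then its trisection genus and its simplified trisection genus both equal $12n-2$.
\end{thm}

\begin{cor}\label{cor:exotic}
The following manifolds admit efficient simplified trisections:
\begin{enumerate}
\item[(a)] the Dolgachev surfaces $E(1)_{p,q}$, for coprime $p,q\geq2$ with $\min\{p,q\}\leq 3$;
\item[(b)] for each $g'\geq 10$, infinitely many pairwise non-diffeomorphic manifolds homeomorphic to $\CP\#(g'-1)\CPb$;
\item[(c)] for each $n\geq 2$, infinitely many pairwise non-diffeomorphic manifolds homeomorphic to $E(n)$.
\end{enumerate}
\end{cor}

Meier \cite[Question~4.2]{Me} asked whether, for some $g'$, infinitely many $4$--manifolds admit $(g',0)$--trisections. Part (b) shows that this holds for every $g'\geq 10$. Part (a) verifies, for these surfaces, the conjecture of \cite{LM} that simply connected complex surfaces admit efficient trisections.

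Efficient trisections, without the simplified condition, were found on the $K3$ surface by Spreer and Tillmann \cite{ST}. Lambert-Cole and Meier \cite{LM} found them on $E(n)$ and on many other complex surfaces, including exotic pairs; see also Isoshima \cite{I}. The infinite exotic families trisected in \cite{BS2} have $k'>0$.

The weaker problem of removing $1$-- and $3$--handles from $E(n)_K$ was solved for particular families of knots by Akbulut \cite{Ak}, Monden and Yabuguchi \cite{MY}, and Lee and Yun \cite{LY}; see also \cite{B2}. Tange \cite{T} removed the $1$--handles when $b\leq 9n$. The idea of cancelling the handles of a bridge presentation against vanishing cycles belongs to this line of work, and Tange's theorem is the closest precedent for our hypothesis on $K$.

\section{Base diagram moves and transport}

\subsection*{Known moves}
Each of the following changes of the singular image is realized by a homotopy of the map, supported over the part of the base involved. We refer to \cite[Sections~4 and~5]{BS1} and \cite[Section~3]{BS2} for the moves and their history.

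\begin{itemize}
\item \emph{Birth} creates a small outward circle with two cusps.
\item \emph{Unsink} trades a cusp for a Lefschetz value on the higher side.
\item \emph{Push} moves a Lefschetz value from the lower to the higher side of a fold.
\item \emph{Wrinkle} trades a Lefschetz value for a small triangle.
\item \emph{Cusp merge} removes two cusps that point into a common region with connected fibers. It joins their higher sides by a band along any chosen arc of regular values between the cusps.
\item \emph{Flip-and-slip} turns an inward circle with no cusps, and with no critical values inside it, into an outward circle with four cusps.
\item \emph{Splitting} turns nested inward circles without cusps, in a disk with no other critical values, into the same number of inward circles bounding disjoint disks. It consists of $\mathrm{R2}^1$ and $\mathrm{R2}_2$ moves.
\item \emph{Exchange} applies to an inward circle without cusps that surrounds an outward circle with zero or three cusps, with no critical values between them. It moves the first circle just inside the second, using $\mathrm{R2}^0$, $C$-- and $\mathrm{R2}_2$ moves.
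\item \emph{Definite-to-indefinite} applies to a simplified trisection viewed as a map to the northern hemisphere. It replaces the definite fold with an indefinite circle without cusps, directed north. The fibers south of it are tori.
\end{itemize}

We also need the inverse of an unsink, which comes with a condition found by Lekili \cite{L}.

\begin{itemize}
\item \emph{Sink.} Suppose that an arc of regular values joins a Lefschetz value to the higher side of a fold, and that the two vanishing cycles along this arc meet transversely in one point. Then the Lefschetz value can be traded for a cusp on that fold.
\end{itemize}

The following combination of moves is taken from \cite[Section~5]{BS1}.

\begin{lem}\label{lem:pits}
Suppose that the singular image in a disk $U$ consists of $s\geq 1$ nested inward circles without cusps, and that the fibers over $\partial U$ are connected. After a homotopy over $\Int U$, it consists of one outward circle with $2s+2$ cusps.
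\end{lem}

\begin{proof}
Split the circles and apply a flip-and-slip to each. This gives $s$ outward circles with $4s$ cusps in all. The cusps point into the region adjacent to $\partial U$, where the fibers are connected. Join the circles by $s-1$ cusp merges.
\end{proof}

\subsection*{Moving one singularity past others}
Part (a) of the next lemma is a form of the push and pull moves of \cite{B1,BS2}. Part (b) is its analogue for folds.

\begin{lem}\label{lem:transport}
Let $f$ be a map from $X$ to a surface, with singularities as above.
\begin{enumerate}
\item[(a)] Let $\gamma$ be an embedded arc from a Lefschetz value $p$ to a regular value $q$, which otherwise meets the singular image only in transverse crossings with folds. Suppose that there is a thimble over $\gamma$. A homotopy over a thin neighborhood of $\gamma$ moves $p$ along $\gamma$ to a point near $q$ and leaves the rest of the singular image unchanged. The new vanishing cycle over $q$ is the boundary of the thimble.
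\item[(b)] Let $\Delta$ be a disk over which $f$ has a section. Let $\gamma$ be an arc of regular values with connected fibers, running outside $\Delta$ from $\partial\Delta$ to the lower side of a fold arc $A$ disjoint from $\Delta$. A homotopy reroutes $A$ along $\gamma$ and around $\Delta$, so that $\Delta$ lies on its higher side, and leaves the rest of the singular image unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a disk in the base, and let $N\subset f^{-1}(U)$ be a compact codimension zero submanifold with corners. Suppose that $f$ restricts to a fiber bundle over $U$ on the frontier of $N$ in $f^{-1}(U)$. A collar of this frontier in $N$ is then $Q\times[0,1]\times U$, where $Q$ is a closed $1$--manifold, the frontier is at level $0$, and $f$ is the projection to $U$.

Let $\psi_t$ be an isotopy of $U$ supported in $\Int U$, with $\psi_0=\id$. Choose $\eta\colon[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. Define a diffeomorphism $\Psi_t$ of $N$ by
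\[ \Psi_t(x,u,z)=\bigl(x,u,\psi_{t\eta(u)}^{-1}(z)\bigr) \]
on the collar, and by the identity elsewhere. The map $\psi_t\circ f\circ\Psi_t$ agrees with $f$ near $\partial N$, so it extends by $f$ to all of $X$. This homotopy moves the critical values of $f|_N$ by $\psi_t$ and fixes those coming from outside $N$.

For (a), let $U$ be a thin disk with $q\in\partial U$ and $\gamma\setminus\{q\}\subset\Int U$. Thicken the thimble to a submanifold $N$ on which $f$ is a Lefschetz fibration over $U$, with annulus fibers and one critical point. This is done with the local model near the critical point, and with parallel transport along the rest of the thimble. Take $\psi_t$ to move $p$ along $\gamma$. The map is unchanged near $f^{-1}(q)$, and the new vanishing cycle is again the core of the annulus $N\cap f^{-1}(q)$.

For (b), let $U$ be a regular neighborhood of $\Delta\cup\gamma$ meeting $A$ in one short arc. Near the fold, take a local model whose fibers are annuli on the higher side and pairs of disks on the lower side. The centers of these disks give two disjoint local sections. The given section over $\Delta$ and a parallel copy give two more. As the fibers over $\gamma$ are connected, we can join the two pairs by disjoint sections over $\gamma$. Sections contain no singular points. Thickening them therefore extends the local model to a submanifold $N$ over $U$ whose only singular set is the fold arc. Take $\psi_t$ to drag this arc across $\Delta$.
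\end{proof}

\subsection*{Sections over a triangle}
To use part (b) we need a section. Its existence is not automatic, because the vanishing cycles move as we go around a circle.

\begin{lem}\label{lem:section}
Suppose that a triangle encloses no critical values and that the fibers inside it are connected. Then $f$ has a section over a disk containing the triangle in its interior.
\end{lem}

\begin{proof}
Trivialize $f$ over a disk $\Delta_0$ lying just inside the triangle, and call the fiber $F$. Cover $\partial\Delta_0$ by three arcs $I_1,I_2,I_3$ that face the sides and overlap in short arcs facing the cusps. The $i$--th side gives an isotopy of vanishing cycles $u_i(\theta)\subset F$, for $\theta\in I_i$. On an overlap the two cycles meet transversely in one point. In particular, they are non-separating and $F$ has positive genus.

Near a side, $f$ is a product away from an annulus around the vanishing cycle. Near a cusp, it is a product away from a regular neighborhood of the two vanishing cycles. A section over $\partial\Delta_0$ that avoids the cycles can be pushed off these neighborhoods and continued outward across the triangle. So it suffices to find a null-homotopic loop $x(\theta)$ in $F$ with $x(\theta)\notin u_i(\theta)$ for all $i$ and all $\theta\in I_i$.

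Suppose that $F$ is a torus. The complement of one cycle, or of two cycles on an overlap, is connected, so some loop avoids the cycles. Along $I_1$ we may insert any number of turns parallel to $u_1$, and along $I_2$ any number parallel to $u_2$. These two classes generate the abelian group $\pi_1(F)$, so the loop can be made null-homotopic.

Otherwise, fix a hyperbolic metric on $F$. A \emph{chamber} of an essential simple loop is a component of the complement of its preimage in $\mathbb H^2$. An isotopy between two loops matches their chambers. The matching does not depend on the isotopy. Indeed, lifted isotopies fix the circle at infinity, and a chamber is determined by the side on which it lies of each lift of the loop.

Let $u_i^*$ be the geodesic isotopic to $u_i(\theta)$, and pick $\tilde x\in\mathbb H^2$ on no lift of the three geodesics. Its $u_i^*$--chamber determines a chamber $V_i(\theta)$ of $u_i(\theta)$ for each $\theta\in I_i$. On an overlap the two cycles are in minimal position, so a single ambient isotopy takes the two geodesics to them \cite[Lemma~2.9]{FM}. Its lift takes $\tilde x$ into both chambers. The pair of cycles moves by an ambient isotopy along the overlap, so we can choose a path of such points there. Since each $V_i(\theta)$ is connected and varies by an isotopy, the three paths extend to a closed loop in $\mathbb H^2$ that lies in $V_i(\theta)$ for $\theta\in I_i$. Its projection to $F$ is the loop we need.
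\end{proof}

\section{Passing between fibrations and trisections}\label{sec:bridge}

\subsection*{From Lefschetz singularities to triangles}
Call $h\colon X\to D^2$ \emph{terraced of type $(k,s,m)$} if it is injective on its singular set and its singular image consists of the following, from the center outward:
\begin{itemize}
\item $k$ Lefschetz values in a disk $D_0$;
\item $s$ concentric inward circles without cusps;
\item $m$ concentric outward circles without cusps;
\item a definite fold circle $\partial D^2$.
\end{itemize}
The fiber $F$ over $\partial D_0$ may be disconnected. The fiber $S$ between the two families of circles arises from a sphere by attaching $m$ tubes, so it is connected of genus $m$.

Fix an arc $J\subset\partial D_0$, and identify $h$ over the sector of $D^2\setminus\Int D_0$ spanned by $J$ with a product $\id_J\times\rho$. Here $\rho$ is a Morse function on a $3$--manifold $Y$, with lowest level $\partial Y=F$. It has $s$ critical points of index $1$, then $m$ of index $2$, and then one of index $3$. A generic gradient-like vector field identifies the complement $F_0\subset F$ of the feet of the $1$--handles with a subsurface of $S$. It also gives disjoint attaching loops $\alpha_1,\dots,\alpha_m\subset S$ for the $2$--handles, numbered by increasing critical value.

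Join the Lefschetz values to distinct points of $J$ by disjoint arcs in $D_0$, obtaining $k$ vanishing cycles in $F$. Such a cycle is \emph{dual to $\alpha_j$} if it is isotopic in $F$ to a loop in $F_0$ that avoids $\alpha_1,\dots,\alpha_{j-1}$ and meets $\alpha_j$ transversely in one point.

\begin{prop}\label{prop:terrace}
Let $h\colon X\to D^2$ be terraced of type $(k,s,m)$, and let $0\leq r\leq m$. Suppose that there are $r$ disjoint triples of Lefschetz points such that the vanishing cycles of the $j$--th triple are dual to $\alpha_j$. Then $h$ is homotopic to a simplified $(k+2s+m-3r,\ m-r)$--trisection.
\end{prop}

\begin{proof}
Prolong the arcs radially. Consider a point of the $j$--th triple, and adjust its thimble so that it ends on a loop $v\subset F_0$ as in the definition of duality. Flow $v$ along the gradient-like vector field. It avoids the feet and the loops $\alpha_1,\dots,\alpha_{j-1}$, so it misses the first $s+j-1$ critical points of $\rho$. Thus the thimble extends to a point just inside the $j$--th outward circle. There its boundary meets the vanishing cycle of that circle transversely in one point.

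Move the Lefschetz value to this place by Lemma~\ref{lem:transport}(a), and sink it. The $3r$ operations take place over disjoint neighborhoods of disjoint arcs, so they do not affect one another. Afterwards the first $r$ outward circles are triangles, and the other $m-r$ still have no cusps.

If $s\geq1$, push the remaining $k-3r$ Lefschetz values across the inward circles, into the region with fiber $S$. Lemma~\ref{lem:pits} replaces the inward circles with one outward circle with $2s+2$ cusps. Unsink $2s-1$ of these cusps to make it a triangle, and push the other Lefschetz values inside it. The innermost region now holds $k-3r+2s-1$ Lefschetz values. If $s=0$, skip this step; the innermost region holds $k-3r$ values.

Finally, proceed as in \cite{BS1}: wrinkle one Lefschetz value, push the others into the new triangle, and repeat. In either case we end with $k-3r+2s$ nested triangles inside the original $m$ outward circles. This is a simplified trisection of the stated type.
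\end{proof}

\subsection*{From fibrations to trisections}
We prove Theorem~\ref{thm:main}(a). We fold the base sphere as in \cite{BS1,BS2}, but in a way adapted to the system $w_1,\dots,w_{2g-\ell}$ that realizes the depth.

Write $S^2=D_+\cup A\cup D_-$. Here $D_+$ is a disk containing the Lefschetz values, $D_-$ is a disk of regular values, and $A$ is an annulus containing the fold circle, if any, as its core. Arrange that the chosen arcs from the Lefschetz values end at distinct points of a short arc $J\subset\partial D_+$, and that the arc to the fold crosses $A$ radially from $J$. The angle on $A$ makes $E=f^{-1}(A)$ a bundle over $S^1$. Identify both disks $D_\pm$ with $D_0$, respecting this angle and the orientation of $D_+$. Then $f$ maps $X\setminus\Int E$ to $D_0$, with regular fiber $F=\Sigma_g\sqcup\Sigma_{g-\ell}$.

Trivialize $f$ over $D_-$. If $\ell=0$, this identifies $E$ with $\Sigma_g\times I\times S^1$. If $\ell=1$, then $E$ is $\Sigma_{g-1}\times I\times S^1$ with a fiberwise $1$--handle attached along a neighborhood of a closed $2$--strand braid in $\Sigma_{g-1}\times\{1\}\times S^1$. In both cases we choose the trivialization so that, over $J$, everything is constant and agrees with the given description of $\Sigma_g$. By general position, an isotopy of the braid away from $J$ makes it miss the circle through the center of $B$. A further isotopy away from $J$ makes the attaching region miss $B\times\{1\}\times S^1$.

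Starting from a collar of $\partial E$, we can now build $E$ fiberwise from three pieces, in this order:
\begin{enumerate}
\item the $1$--handle $B\times I$, which joins the two components of $F$;
\item if $\ell=1$, the handle above, now read as a $2$--handle attached along $c$;
\item the handlebody $(\Sigma_{g-\ell}\setminus\Int B)\times I$.
\end{enumerate}
The first two pieces are disjoint, which is why this order is allowed. The third forms a product bundle over $S^1$. We decompose its fiber into $2$--handles with cores $w_j\times I$, one for each arc $w_j$ in the given order, and a $3$--handle.

The angle, together with the resulting fiberwise Morse function, maps $E$ to $D^2\setminus\Int D_0$. We obtain a terraced map of type $(k,1,2g-\ell)$. Over $J$, the loop $\alpha_j$ meets $\Sigma_g\setminus\Int B$ exactly in $w_j$. A vanishing cycle dual to $w_j$ is therefore dual to $\alpha_j$. Proposition~\ref{prop:terrace} gives a simplified $(2g+k-\ell+2-3r,\ 2g-\ell-r)$--trisection. \qed

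\subsection*{From trisections to fibrations}
We prove Theorem~\ref{thm:main}(b). Number the indefinite circles of the trisection $C_1,\dots,C_{g'}$ from the center outward. Assume first that $k'<g'$, so that $C_1$ is a triangle.

View the trisection as a map to the northern hemisphere. A definite-to-indefinite move replaces the definite fold with a circle $R$ directed north. Exchange $R$ with $C_{g'},\dots,C_2$ in turn, but not with $C_1$. From south to north, the circles are now $C_{g'},\dots,C_2,R,C_1$. The fibers over the complementary regions are connected, with genera
\[ 1,\ 2,\ \dots,\ g',\ g'-1,\ g' . \]
Let $\Omega$ be the region immediately south of $R$, where the genus is $g'$.

By Lemma~\ref{lem:section}, there is a section over a disk $\Delta$ slightly larger than the triangle $C_1$. Join $\Delta$ to $R$ by an arc through the region of genus $g'-1$, and apply Lemma~\ref{lem:transport}(b). Now $R$ is an inward circle enclosing no critical values. The triangle $C_1$ lies outside $R$, and its cusps point into the enlarged region $\Omega$. The fibers over $\Omega$ are still connected of genus $g'$.

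Unsink the $3(g'-k'-1)$ cusps of $C_2,\dots,C_{g'}$. These circles are directed away from $\Omega$, so the new Lefschetz values can be pushed into $\Omega$. If $g'\geq2$, then $C_2,\dots,C_{g'}$ are nested inward circles in a disk around the south pole. Lemma~\ref{lem:pits} replaces them with one outward circle with $2g'$ cusps. A flip-and-slip replaces $R$ with an outward circle with four cusps.

Including $C_1$, we have three outward circles, or two if $g'=1$. They bound disjoint disks, and all their cusps point into $\Omega$. Join them by cusp merges along arcs that avoid the Lefschetz values. The result is a single circle with
\[ 2g'+4+3-4=2g'+3 \]
cusps if $g'\geq 2$, and with $4+3-2=2g'+3$ cusps if $g'=1$. Its lower side has connected fibers of genus $g'$, so its higher side has connected fibers of genus $g'+1$. Unsink all the cusps, and push the other Lefschetz values to the higher side. We have a simplified broken Lefschetz fibration of genus $g'+1$ with
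\[ k=(2g'+3)+3(g'-k'-1)=5g'-3k' . \]

It remains to treat $k'=g'=n$. In this case $X\cong\#^n(S^1\times S^3)$ \cite{GK}. For $n=0$, the definite-to-indefinite move already gives a genus--$1$ fibration with $k=0$. For $n\geq1$, start with the torus bundle $S^1\times S^3\to S^2$ given by the Hopf map. Connected sum with $S^1\times S^3$ can be realized by inserting an outward circle without cusps in a disk of regular values \cite[Section~6]{BS1}. Do this $n-1$ times, each time inside the previous circle, so that the innermost fibers have genus $n$.

If $n\geq2$, these circles are nested and inward in a disk around the opposite pole. Lemma~\ref{lem:pits} replaces them with an outward circle with $2n$ cusps, outside which the genus is $n$. If $n=1$, a birth gives such a circle. Unsinking the cusps yields genus $n+1$ and $k=2n=5g'-3k'$. \qed

\section{Extremal examples and efficient families}

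\subsection*{Fibrations of minimal genus}
We prove Theorem~\ref{thm:sharp}. For $g'=0$, take $S^4$. A fibration of genus $0$ has $\ell=0$, and so $\chi\geq4$ by \eqref{eq:blf}. For $g'=1$, take $\CP$. Genus $0$ is excluded in the same way, and Hayano \cite{H} proved that $\CP$ has no simplified broken Lefschetz fibration of genus $1$.

For $g'=n\geq3$, take $X=\#^n(S^1\times S^3)$, which has a simplified $(n,n)$--trisection. Suppose that it has a simplified broken Lefschetz fibration of genus $g\leq n$. We use rational coefficients, and set $[c]=0$ if $\ell=0$.

The manifold $X$ is built from $\Sigma_g\times D^2$ with handles of index at least two \cite{B1}, so $H^1(X)$ injects into $H^1(\Sigma_g)$. The image is isotropic for the cup product, because $H^2(X)=0$. Hence $g=n$ and the image is Lagrangian. Its annihilator, the kernel of $H_1(\Sigma_g)\to H_1(X)$, is then Lagrangian too, and it contains the classes of all the vanishing cycles. Moreover, \eqref{eq:blf} gives $k=2n-2-2\ell>0$.

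Since $c_i\cdot c_j=0$ for all $i,j$, the Picard--Lefschetz formula reads
\[ \phi_*(x)-x=\pm\sum_{i=1}^k (x\cdot c_i)\,[c_i], \]
with one overall sign. The monodromy acts trivially on $[c]^\perp/\Q[c]$. For $x\in[c]^\perp$ we therefore get
\[ 0=x\cdot(\phi_*(x)-x)=\pm\sum_{i=1}^k(x\cdot c_i)^2 . \]
Thus $[c_1]\in([c]^\perp)^\perp=\Q[c]$, say $[c_1]=\lambda[c]$, where we take $\lambda=0$ if $\ell=0$.

Form a rational $2$--cycle $z$ from the thimble of $c_1$, from $-\lambda$ times the disk swept out by $c$ as it collapses to a fold point, and from a $2$--chain in $\Sigma_g$. It lies over an embedded arc that starts at the Lefschetz value. A nearby arc, which leaves the same value in a different direction and is otherwise disjoint, carries a homologous cycle. The two cycles meet only at the Lefschetz point, where their thimbles intersect transversely. So $z\cdot z=\pm1$, contradicting $H_2(X)=0$. \qed

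\subsection*{Trisections of minimal genus}
Any improvement of the case $r=0$ of Theorem~\ref{thm:main}(a) has to involve more than the numbers $g$, $k$ and $\ell$. Indeed,
\[ (\Sigma_{g-\ell}\times S^2)\ \#\ \ell\,(S^1\times S^3)\ \#\ k\,\CPb \]
has a fibration with these numbers and has $b_1=2g-\ell$. By \eqref{eq:tri}, each of its trisections has genus at least $2g+k-\ell+2$.

At the other extreme, many familiar fibrations have the greatest possible depth. Recall that in a \emph{chain} of loops, consecutive ones meet transversely once and the others are disjoint.

\begin{cor}\label{cor:chain}
Let $X\to S^2$ be a Lefschetz fibration of genus $g\geq1$. Suppose that each loop of some chain $e_1,\dots,e_{2g}$ occurs at least three times in a monodromy factorization. Then $X$ admits an efficient simplified trisection.
\end{cor}

\begin{proof}
A regular neighborhood of the chain is a plumbing of $2g$ annuli, and its complement is a disk $B$. Let $w_j$ be a cocore arc of the $j$--th annulus, away from the plumbing squares. These arcs cut the neighborhood into a disk, and $e_j$ is dual to $w_j$. The depth is therefore $2g$, and Theorem~\ref{thm:main}(a) gives $k'=0$.
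\end{proof}

This applies to $E(n)$, whose monodromy is $(t_{e_1}t_{e_2})^{6n}$. We get a simplified $(12n-2,0)$--trisection, where \cite{BS1} gives $(12n+4,2)$. In particular, the $K3$ surface has simplified trisection genus $22$. The corollary also applies to the fibrations defined by
\[ (t_1\cdots t_{2g}\,t_{2g+1}^2\,t_{2g}\cdots t_1)^2,\qquad (t_1\cdots t_{2g+1})^{2g+2},\qquad (t_1\cdots t_{2g})^{4g+2}, \]
where $t_i$ is the twist along the $i$--th loop of a chain of length $2g+1$. It applies as well to any fiber sum of one of these with an arbitrary Lefschetz fibration of the same genus.

\section{More examples: from knots to exotic $4$--manifolds}

We now prove Theorem~\ref{thm:knot} and Corollary~\ref{cor:exotic}. The plan is to reglue $E(n)_K$ so that it has a terraced map, and then to read off dual vanishing cycles from a bridge presentation of $K$.

\subsection*{Regluing the elliptic pieces}
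Let $E(n)^\circ$ be the complement of an open fibered neighborhood of a regular fiber in $E(n)$. Let $Y_K$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda_0$. Then
\[ E(n)_K=E(n)^\circ\cup(S^1\times Y_K), \]
where the elliptic fibers on the boundary are glued to the tori $S^1\times\mu$, and the boundary of a normal disk to the removed fiber is glued to $\lambda_0$.

Let $P$ be a planar surface with boundary circles $\lambda_0,\lambda_1,\dots,\lambda_n$. As $E(n)$ is a fiber sum of $n$ copies of $E(1)$, the manifold $E(n)^\circ$ is $T^2\times P$ with a copy of $E(1)^\circ$ glued along each $T^2\times\lambda_i$, for $i\geq1$. Hence
\[ E(n)_K=(S^1\times Y)\cup\bigsqcup_{i=1}^nE(1)^\circ,\qquad Y=Y_K\cup(\mu\times P), \]
and $\partial Y$ consists of the tori $F_i=\mu\times\lambda_i$, for $1\leq i\leq n$.

By a theorem of Matumoto \cite{Mat}, every orientation-preserving diffeomorphism of $\partial E(1)^\circ$ extends over $E(1)^\circ$; see also \cite[Section~8.3]{GS}. So we may reglue each copy as we please. We glue the $i$--th copy so that its fibers are the tori $\{\mathrm{pt}\}\times F_i$ and the $S^1$ factor goes around its base.

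The element $t_\mu^3\,t_{\lambda_i}\in SL(2,\Z)$ has trace $-1$, so
\[ (t_\mu^3\,t_{\lambda_i})^3=1 . \]
By the Kas--Moishezon classification \cite[Section~8.1]{GS}, this product of twelve twists defines $E(1)$. We may thus take the $i$--th copy to have nine vanishing cycles isotopic to $\mu$ and three isotopic to $\lambda_i$. Map all the copies to $D_0$, with their critical values and arcs in disjoint sectors, and with all the arcs ending in $J$. On $S^1\times Y$ use $\id\times\rho$, for the Morse function $\rho$ that we construct next.

\subsection*{A handle decomposition from bridge position}
Put $K$ in $b$--bridge position. Then $Y_K$ is built from a collar of its boundary by attaching $b-1$ $1$--handles, $b$ $2$--handles and a $3$--handle. The $1$--handles are tunnels that join the lower bridges, and the cores of the $2$--handles are the bridge disks of the upper bridges.

Number the upper bridges in their cyclic order along $K$, and let $\delta_1,\dots,\delta_b$ be the corresponding attaching loops. Let $\mu_j=\mu\times\{x_j\}$, with $x_j\in\lambda_0$, be a meridian at the top of the $j$--th bridge. It avoids the feet of the tunnels, meets $\delta_j$ transversely once, and misses every other $\delta_i$. We take the feet to be very small.

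View $P$ as collars of $\lambda_1,\dots,\lambda_n$, joined in a row by $n-1$ bands. Along one side of the row, $\lambda_0$ passes the collars in order. We can therefore arrange that $x_j$ lies on the $\lceil j/3\rceil$--th collar for every $j\leq\min\{b,3n\}$. We can also arrange that the annuli $\mu\times(\text{side of a band})$ avoid all the $\mu_j$ and all the feet.

Split $\mu$ into a short arc and a long arc. This divides $\mu\times(i\text{--th band})$ into a $1$--handle joining $F_i$ to $F_{i+1}$, and a $2$--handle. The attaching loop $\beta_i$ of the latter follows the long arc on $F_i$, crosses the $1$--handle, follows the long arc on $F_{i+1}$, and returns.

The tunnels are disjoint from these $2$--handles, so we may attach all $b+n-2$ $1$--handles first. Next we attach the $2$--handles, in the order
\[ (\alpha_1,\dots,\alpha_{b+n-1})=(\beta_1,\dots,\beta_{n-1},\ \delta_1,\dots,\delta_b), \]
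and finally the $3$--handle. To view the loops $\delta_j$ in the middle level $S$, isotope them off the disks created by surgery on the $\beta_i$. Those disks lie in the annuli over the sides of the bands, so this does not change the intersections with the $\mu_j$. Let $\rho$ be a Morse function that gives this decomposition. The resulting map on $E(n)_K$ is terraced of type $(12n,\ b+n-2,\ b+n-1)$.

We now list dual cycles. For $1\leq i\leq n-1$, take a copy of $\lambda_{i+1}$ in $F_{i+1}$ that passes through the long arc and avoids all feet. It meets $\beta_i$ once and misses $\beta_1,\dots,\beta_{i-1}$. So the three vanishing cycles isotopic to $\lambda_{i+1}$ are dual to $\beta_i$.

For $j\leq\min\{b,3n\}$, the loop $\mu_j$ lies in $F_{\lceil j/3\rceil}$ and avoids all feet. It misses every $\beta_i$ and every $\delta_i$ with $i\neq j$, and it meets $\delta_j$ once. So every vanishing cycle isotopic to $\mu$ in that torus is dual to $\delta_j$. Each torus has nine such cycles and serves at most three values of $j$, so we can assign disjoint triples.

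Proposition~\ref{prop:terrace} therefore applies with $r=n-1+\min\{b,3n\}$. It gives $k'=b-\min\{b,3n\}=d$ and
\[ g'=12n+2(b+n-2)+(b+n-1)-3r=12n-2+3d . \]
Since $b_2(E(n)_K)=12n-2$, the genus is minimal when $d=0$. This proves Theorem~\ref{thm:knot}. \qed

\subsection*{Infinite exotic families}
We prove Corollary~\ref{cor:exotic}. The exterior of the torus knot $T_{p,q}$ is Seifert fibered over a disk, with two exceptional fibers of orders $p$ and $q$. Its product with $S^1$ is thus $T^2\times D^2$ after two logarithmic transformations of these multiplicities. With Matumoto's theorem, this recovers the known diffeomorphism $E(1)_{T_{p,q}}\cong E(1)_{p,q}$. The knot $T_{p,q}$ is a closed braid on $\min\{p,q\}$ strands, so (a) follows from Theorem~\ref{thm:knot}.

For (b), recall that a blow-up changes a simplified $(g',0)$--trisection into a simplified $(g'+1,0)$--trisection. One introduces a Lefschetz point over the center and wrinkles it \cite[Section~6]{BS1}. So, for odd $q\geq3$, the surface
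\[ E(1)_{2,q}\,\#\,(g'-10)\,\CPb \]
has a simplified $(g',0)$--trisection. All these surfaces are homeomorphic to $\CP\#(g'-1)\CPb$, by Freedman's theorem. Their plurigenera grow linearly with slope $\frac12-\frac1q$, by the canonical bundle formula. Plurigenera are diffeomorphism invariants of algebraic surfaces \cite{FrM}, so different values of $q$ give different smooth manifolds.

For (c), take the $2$--bridge knots $K=T_{2,q}$, with $q\geq 3$ odd. By \cite{FS}, the manifold $E(n)_K$ is homeomorphic to $E(n)$, and its Seiberg--Witten invariant is that of $E(n)$ multiplied by the Alexander polynomial of $K$. The largest divisibility of a nonzero basic class is then $n+q-3$, which determines $q$. \qed

\medskip
We close with two questions that our arguments leave open. For $g'\geq 3$, the examples proving Theorem~\ref{thm:sharp} have no triangles.

\begin{question}
Suppose that $X$ has a simplified $(g',k')$--trisection with $g'\geq2$ and $k'<g'$. Does it have a simplified broken Lefschetz fibration of genus at most $g'$?
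\end{question}

Baykur and Saeki \cite{BS1} ask whether the simplified trisection genus of a $4$--manifold can exceed its trisection genus. We do not settle this, although the two agree for all the manifolds in Corollaries~\ref{cor:exotic} and~\ref{cor:chain}. Knots of large bridge number are a natural next case.

\begin{question}
Does $E(n)_K$ admit an efficient trisection for every knot $K$? If so, can it be chosen to be simplified?
\end{question}

\end{document}
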